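\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Hk}{\mathcal H}
\allowdisplaybreaks

\title{\textbf{The open supersymmetric fermion chain with period-three couplings and Hankel determinants of ternary trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The supersymmetric chain of hard-core fermions is considered with open ends and arbitrary positive couplings of period three. For every length that admits a zero-energy state, the square norm of this state is expressed through Hankel determinants that count ternary trees. Its boundary density is expressed through a Stieltjes continued fraction. The infinite-volume boundary densities conjectured by Beccaria and Hagendorf are proved on both sides of the critical point, and the determinants are identified with Painlev\'e VI tau functions. At the critical point, a formula of Beccaria and De Angelis is proved, and the occupation of a sublattice is found in closed form. The proofs rest on a theta-function solution to the boundary quantum Knizhnik-Zamolodchikov equations of an elliptic height model.
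\end{abstract}

\section{Introduction}

The $M_1$ chain describes spinless fermions that may not occupy adjacent sites \cite{FSB,FNS}. On $L$ sites with open ends, its Hamiltonian is
\begin{equation}\label{eq:H}
H=QQ^\dagger+Q^\dagger Q,\qquad Q=\sum_{k=1}^L\sqrt{w_k}\,d_k,\qquad d_k=(1-\hat n_{k-1})c_k(1-\hat n_{k+1}).
\end{equation}
Here $c_k$ annihilates a fermion, $\hat n_k=c_k^\dagger c_k$, and $\hat n_0=\hat n_{L+1}=0$. The couplings $w_k$ are positive. We are interested in the case
\begin{equation}\label{eq:ABC}
w_{3j-2}=A,\qquad w_{3j-1}=B,\qquad w_{3j}=C.
\end{equation}
Three groups of questions have been raised about it.

First, the point $A=B=C$ is critical, and it maps to an open XXZ chain at $\Delta=-\frac12$ \cite{YF}. Beccaria and De Angelis \cite{BD} computed its ground state on up to thirty sites. They guessed formulas for the norm and the boundary density, and observed density oscillations of period three with an exponent close to $1/3$. Huijse \cite{Hu} explained the oscillations by superconformal field theory.

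Second, unequal couplings drive the chain off criticality \cite{FH,HMVS}. Beccaria and Hagendorf \cite{BH} examined the staggerings
\begin{equation}\label{eq:stag}
\text{(I)}\quad (A,B,C)=(y^2,1,y^2),\qquad\qquad \text{(II)}\quad (A,B,C)=(y^2,y^2,1).
\end{equation}
From series expansions, they conjectured algebraic formulas for the boundary density of the infinite chain, with a singularity of exponent $3/2$ at $y=1$.

Third, they conjectured that the finite-size norm is built from polynomials related to the Painlev\'e VI equation, known from the XYZ chain \cite{MB}.

The norm at the critical point was obtained by Hagendorf and Li\'enardy \cite{HL17,HL21}. Away from that point, the results for the open chain that we know of are perturbative or conjectural. Here we compute the norm and the boundary density for all $A,B,C$ and all lengths with a zero-energy state.

We regard the two end couplings as spectral parameters of an inhomogeneous height model. Elliptic structures of this kind were found for the closed chain in \cite{HF,Bl}, and theta-function solutions of exchange relations for a periodic height model in \cite{FWZ}. We solve the boundary quantum Knizhnik-Zamolodchikov (qKZ) equations by an elliptic deformation of the trigonometric contour integral of \cite{HL21}. A quadratic sum rule then gives the boundary density. Supersymmetry makes this density a logarithmic derivative of the norm, which we integrate.

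Section~\ref{sec:results} contains the statements. We construct the qKZ solution in Section~\ref{sec:qkz} and establish its sum rule in Section~\ref{sec:sum}. Section~\ref{sec:hom} treats the homogeneous limit and proves the theorems. Section~\ref{sec:concl} lists what remains open.

\section{The fermion-chain ground state}\label{sec:results}

\subsection{Notations}

For any positive couplings, $H$ has a one-dimensional kernel if $L=3n-1$ or $L=3n$, and no kernel if $L=3n+1$ \cite{FSB,FNS}. In the first two cases, the zero-energy state $\psi$ has $n$ particles. We take it real, and denote by $\psi_K$ its component on the set $K$ of occupied sites. With $K_0=\{2,5,\dots,3n-1\}$, we put
\[
Y_L=\frac{\|\psi\|^2}{\psi_{K_0}^2},\qquad \rho_k=\frac{\langle\psi|\hat n_k|\psi\rangle}{\|\psi\|^2}.
\]
Thus $1/Y_L$ is the probability of the configuration $010010\cdots$.

Let $e_1,e_2,e_3$ be the elementary symmetric polynomials in $A,B,C$. We define power series in $q$ by
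\begin{equation}\label{eq:g}
g=q(A+g)(B+g)(C+g),\qquad T=\frac{g}{e_3q},\qquad U_B=1+\frac gB,\qquad U_C=1+\frac gC .
\end{equation}
Since $T=(1+ABqT)(1+BCqT)(1+CAqT)$, the series $T$ counts ternary trees with weights $AB,BC,CA$ on the three kinds of edges. For $F=\sum_kF_kq^k$, we write $\Hk_m(F)=\det_{i,j=0}^{m-1}F_{i+j}$. We shall need the continued fraction
\[
U_B=\cfrac{1}{1-\cfrac{\alpha^B_1q}{1-\cfrac{\alpha^B_2q}{1-\cdots}}}
\]
and its analogue for $U_C$. Finally, we set
\[
J(x)=\frac{(A+x)(B+x)(C+x)}{x}.
\]

\subsection{Main results}

\subsubsection*{The square norm}

\begin{theorem}[Norm]\label{thm:norm}
For all $A,B,C>0$ and $n\geqslant1$,
\[
Y_{3n}=\frac{\Hk_{n+1}(T)}{\Hk_{n+1}(U_B)},\qquad
Y_{3n-1}=\frac{\Hk_{n+1}(U_C)}{(A^2BC)^n\,\Hk_n(T)}.
\]
\end{theorem}

For example, $Y_6=(e_1^3-e_3)/((A+C)^2e_1-e_3)$. For the staggerings (I) and (II), this becomes
\[
\frac{1+6y^2+11y^4+8y^6}{y^4(3+8y^2)}\qquad\text{and}\qquad\frac{1+6y^2+11y^4+8y^6}{1+4y^2+4y^4+2y^6},
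\]
in agreement with the exact diagonalisation in \cite{BH}. Proposition~\ref{prop:ends} extends the theorem to modified end couplings.

\subsubsection*{The boundary density}

\begin{theorem}[Boundary density]\label{thm:density}
We have
\begin{equation}\label{eq:rho}
\rho_1=1+\frac AC-\frac{\alpha}{BC},
\end{equation}
where $\alpha=\alpha^B_{2n+2}$ if $L=3n$, and $\alpha=\alpha^C_{2n+1}$ if $L=3n-1$. For $L=3n$, moreover, $A\rho_L=C\rho_1$.
\end{theorem}

For the staggering (II), the last relation reads $\rho_L=y^{-2}\rho_1$. It was conjectured in \cite[Section 3.2.3]{BH}.

Let $\gamma\leqslant\gamma'$ be the two smallest of the numbers $A,B,C$, and define
\[
J_+=\min_{x>0}J(x),\qquad J_-=\max_{-\gamma'\leqslant x\leqslant-\gamma}J(x),\qquad \alpha_\pm=\tfrac14\bigl(\sqrt{J_+}\pm\sqrt{J_-}\bigr)^2 .
\]

\begin{theorem}[Infinite chain]\label{thm:limit}
As $n\to\infty$, the density $\rho_1$ tends to \eqref{eq:rho} with the following value of $\alpha$.
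\begin{itemize}
\item For $L=3n$, it is $\alpha_-$ if $B=\gamma$, and $\alpha_+$ otherwise.
\item For $L=3n-1$, it is $\alpha_+$ if $C=\gamma$, and $\alpha_-$ otherwise.
\end{itemize}
In particular, for $L=3n$ and the staggerings \eqref{eq:stag}, the limit is
\[
\renewcommand{\arraystretch}{2.2}
\begin{array}{c|c|c}
& y\leqslant1 & y\geqslant1\\ \hline
\textup{(I)} & \dfrac{1+44y^2-8y^4-(1+8y^2)^{3/2}}{32y^2} & \dfrac{1+12y^2-8y^4+8y(y^2-1)^{3/2}}{16y^2}\\
\textup{(II)} & \dfrac{1+12y^2+24y^4-(1+8y^2)^{3/2}}{32y^2} & \dfrac{1-4y^2+8y^4-8y(y^2-1)^{3/2}}{16y^2}
\end{array}
\]
\end{theorem}

These are the four formulas conjectured in \cite[Sections 3.1.3 and 3.2.3]{BH}.

\subsubsection*{The critical point}

\begin{theorem}[Critical densities]\label{thm:critical}
Let $A=B=C$ and $L=3n$. Then
\begin{align}
\rho_1&=\frac{L(10L+33)}{2(4L+9)(4L+15)},\label{eq:BD}\\
\sum_{j=1}^n\rho_{3j-1}&=\frac n3-\frac49+\frac49\prod_{k=1}^n\frac{(3k+2)(6k+1)}{(3k+1)(6k-1)}.\label{eq:sub}
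\end{align}
Consequently, as $n\to\infty$,
\begin{equation}\label{eq:asym}
\frac1n\sum_{j=1}^n\rho_{3j-1}-\frac13\sim\frac{2^{5/3}\,\Gamma(2/3)}{3\,\Gamma(1/3)}\,n^{-1/3}.
\end{equation}
\end{theorem}

Formula \eqref{eq:BD} is the conjecture of \cite[Eq.~(9)]{BD}. Formula \eqref{eq:asym} establishes the exponent $1/3$ for the sublattice average. It also corrects the extrapolation $(n+1)/2+O(1/n)$ proposed in \cite{BD} for the sum \eqref{eq:sub}.

Field theory \cite{Hu,MVS} predicts the profile
\[
\rho_{3j-1}-\frac13\approx\frac{2\mathcal A}{3}\Bigl(\frac{\pi}{2(L+3)}\Bigr)^{1/3}\frac{\cos(\theta/3-\pi/6)}{\sin^{1/3}\theta},\qquad\theta=\frac{\pi(3j-1)}{L+3},
\]
but does not fix $\mathcal A$. We do not prove this profile. Its sum over $j$ agrees with \eqref{eq:asym} precisely when $\mathcal A=(12/\pi)^{1/3}\Gamma(2/3)/\Gamma(1/3)=0.790\ldots$

\subsubsection*{Painlev\'e VI}

Rosengren \cite{Ro} introduced rational functions $t^{(k_0,k_1,k_2,k_3)}(\zeta)$. He showed that, suitably normalised, they are the tau functions of Painlev\'e VI generated by B\"acklund transformations from an algebraic Picard solution. We write $\doteq$ for equality up to a constant and powers of $\zeta$, $\zeta\pm1$ and $\zeta+2$.

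\begin{theorem}[Tau functions]\label{thm:tau}
Let $2y^2=\zeta(\zeta+1)$. With $\varepsilon=1$ for the staggering \textup{(I)} and $\varepsilon=-1$ for \textup{(II)},
\[
Y_{3n}\doteq\frac{t^{(0,2n+2,0,0)}}{t^{(0,2n+1,0,\varepsilon)}},\qquad
Y_{3n-1}\doteq\frac{t^{(0,2n+1,0,-\varepsilon)}}{t^{(0,2n,0,0)}}.
\]
\end{theorem}

This proves the relation with Painlev\'e VI conjectured in \cite{BH}, in a form that does not depend on the normalisation of $\psi$. It includes the denominator for $L=3n$ and the staggering (I), for which no such relation was found there.

\section{A solution to the elliptic boundary qKZ equations}\label{sec:qkz}

In this section and the next, $N=2n$ and $L=3n-1$.

\subsection{Theta functions and the $R$-matrix}

Let $[u]=\vartheta_1(\pi u|\tau)$ and $\eta=2/3$. The function $[u]$ is odd, and $[u+3\eta]=[u]$. A \emph{theta function of order $r$ and norm $c$} is an entire function with the quasi-periodicity of $[u]^{r-1}[u+c]$. Unless it vanishes identically, it has $r$ zeros modulo $\mathbb Z+\tau\mathbb Z$, and their sum is $-c$.

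We set $E(u)=[\eta+u][\eta-u]$ and $x(u)=[u]^2/E(u)$. Comparing zeros and poles gives
\begin{equation}\label{eq:diff}
x(u)-x(v)=\frac{[\eta]^2[u+v][u-v]}{E(u)E(v)}.
\end{equation}
We fix $\tau\in\mathrm i\mathbb R_{>0}$ and $t\in\tau/2+\mathbb R$, and put $t_k=t+k\eta$. The couplings are parameterised by
\begin{equation}\label{eq:param}
w_k=-x(t_k)=\frac{[t_k]^2}{[t_{k-1}][t_{k+1}]}.
\end{equation}
They are positive, have period three, and satisfy $ABC=1$. As $\tau\to\mathrm i\infty$,
\[
\log w_k=-6\mathrm e^{\mathrm i\pi\tau}\cos 2\pi(t_k-\tau/2)+O(\mathrm e^{2\mathrm i\pi\tau}).
\]
Hence \eqref{eq:param} covers a non-empty open subset of the surface $ABC=1$.

The product of $x(u)$, $x(u+\eta)$ and $x(u-\eta)$ is $-1$. Their sum has the periods $1/3$ and $\tau$ and at most one simple pole per cell, so it is the constant $-e_1$. Therefore \emph{these three numbers are the roots of an equation $J(x)=\mathrm{const}$}.

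We encode configurations by words $s\in\{\up,\dn\}^N$ with $n$ letters $\dn$, as in \cite{YF}: replace $\up$ by $0$ and $\dn$ by $10$, and delete the final $0$. This is a bijection onto the configurations of $n$ fermions on $L$ sites. The $j$-th letter starts at the site
\[
k(j)=j+\#\{i<j:s_i=\dn\}.
\]
Let $W(s)$ be the product of the $w_k$ over the occupied sites.

The operator $\check R_j(u)$ acts on the letters $j$ and $j+1$. It multiplies $\up\up$ and $\dn\dn$ by $[\eta+u]/[\eta-u]$. On the pair of components $(\dn\up,\up\dn)$, with $k=k(j)$, it is
\begin{equation}\label{eq:R}
\frac1{[\eta-u]}\begin{pmatrix}[\eta][t_{k-1}+u]/[t_{k-1}]&w_k[u]\\ w_{k+1}[u]&[\eta][t_{k-1}-u]/[t_{k-1}]\end{pmatrix}.
\end{equation}
Up to a gauge, these are the weights of Baxter's height model \cite{Ba}. By \eqref{eq:diff}, the block \eqref{eq:R} has determinant $[\eta+u]/[\eta-u]$, and $\check R_j(u)\check R_j(-u)=1$. Moreover, $\check R_j(u)$ is self-adjoint for the bilinear form $\sum_sf_sf'_s/W(s)$.

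\subsection{Integral formula}

Let $a_1<\dots<a_n$ be the indices of the letters $\dn$ in $s$, and $k_i=k(a_i)$. For generic $z=(z_1,\dots,z_N)$, we define
\begin{equation}\label{eq:Psi}
\Psi_s(z)=\prod_{i<j}[\eta+z_j-z_i][2\eta+z_i+z_j]\prod_{j}[t-\eta+z_j]\oint\!\cdots\!\oint\Xi_s\prod_{i=1}^n\frac{-[0]'\,\mathrm dv_i}{2\pi\mathrm i},
\end{equation}
where $[0]'$ is the derivative of $[u]$ at $0$, and
\begin{multline*}
\Xi_s=\prod_{i<j}[\eta+v_j-v_i][v_i-v_j][\eta+v_i+v_j]\prod_{i\leqslant j}[2\eta+v_i+v_j]\\
\times\prod_{i=1}^n\frac{[\eta+v_i]\,[t_{k_i}]^2\,[v_i-z_{a_i}+t_{k_i+1}]}{[t-\eta+v_i]\prod_{j\leqslant a_i}[z_j-v_i]\prod_{j\geqslant a_i}[\eta+z_j-v_i]\prod_{j}[2\eta+v_i+z_j]}.
\end{multline*}
Each contour consists of small positively oriented circles around $z_1,\dots,z_N$. The integral is thus a sum over the injections $\pi$ with $\pi(i)\leqslant a_i$. Each term is obtained by deleting the factors $[z_{\pi(i)}-v_i]$ and setting $v_i=z_{\pi(i)}$.

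For $s^\circ=\dn\cdots\dn\up\cdots\up$, only the identity contributes. Up to a non-zero constant,
\begin{multline}\label{eq:ext}
\Psi_{s^\circ}=\prod_{i\leqslant n}[\eta+z_i]\prod_{i<j\leqslant n}[\eta+z_j-z_i][\eta+z_i+z_j]\\
\times\prod_{j>n}[t-\eta+z_j]\prod_{n<i<j}[\eta+z_j-z_i][2\eta+z_i+z_j].
\end{multline}

\subsection{The exchange relations}

\begin{proposition}\label{prop:exchange}
For $1\leqslant j<N$, we have
\[
\Psi(\dots,z_{j+1},z_j,\dots)=\check R_j(z_j-z_{j+1})\Psi(\dots,z_j,z_{j+1},\dots).
\]
\end{proposition}

\begin{proof}
We distinguish cases as in \cite{RSZ,HL21}. Write $z=z_j$, $z'=z_{j+1}$, $u=z-z'$ and $k=k(j)$, and let a star denote the exchange of $z$ and $z'$. The prefactor in \eqref{eq:Psi} is $[\eta-u]$ times a symmetric function. The only other non-symmetric factors come from the variables $v_i$ with $a_i\in\{j,j+1\}$. We put these over the symmetric denominator $[z-v][z'-v][\eta+z-v][\eta+z'-v]$.

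\emph{Case 1: $s_js_{j+1}=\up\up$.} There is no such variable, and the relation follows.

\emph{Case 2: $s_js_{j+1}=\dn\up$ or $\up\dn$.} The respective numerators are
\[
f=[t_k]^2[v-z+t_{k+1}][z'-v],\qquad \tilde f=[t_{k+1}]^2[v-z'+t_{k-1}][\eta+z-v].
\]
It suffices to show that
\begin{align*}
[\eta+u]f^*&=\frac{[\eta][t_{k-1}+u]}{[t_{k-1}]}f+w_k[u]\tilde f,&
[\eta+u]\tilde f^*&=w_{k+1}[u]f+\frac{[\eta][t_{k-1}-u]}{[t_{k-1}]}\tilde f.
\end{align*}
In $v$, all terms are theta functions of order two and norm $t_{k+1}-z-z'$. Both identities hold at $v=z'$, where $f=0$, and at $v=z+\eta$, where $\tilde f=0$. These points do not have the sum required of the zeros, so the identities hold for all $v$.

\emph{Case 3: $s_js_{j+1}=\dn\dn$.} Call the two variables $v$ and $v'$. Up to a constant, the numerator is
\[
f=[v-z+t_{k+1}][z'-v][v'-z'+t_k][\eta+z-v'].
\]
We have
\[
f-f^*=[t_{k+1}][\eta+v-v'][z-z'][z+z'-v-v'-t_k],
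\]
because both sides have order two and the same norm in $z$, and agree at $z=z'$ and $z=v$. The rest of the integrand is $[\eta+v'-v][v-v']$ times a symmetric function of $v$ and $v'$. Its product with $f-f^*$ is antisymmetric and integrates to zero. Thus $\Psi_s/[\eta-u]$ is symmetric in $z$ and $z'$.
\end{proof}

The off-diagonal entries of \eqref{eq:R} are non-zero. Hence each of the components $\dn\up$ and $\up\dn$ determines the other, and we obtain the following.

\begin{lemma}\label{lem:prop}
Let a vector obey the exchange relations on an interval of indices. If one of its components vanishes identically, then so do all components obtained by permuting the letters in that interval.
\end{lemma}

\subsection{Analyticity and reduction}

\begin{proposition}\label{prop:theta}
The component $\Psi_s$ is entire. In $z_j$, it is a theta function of order $N-1$. Its norm is $k(j)\eta$ if $s_j=\dn$, and $t-(k(j)+1)\eta$ if $s_j=\up$.
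\end{proposition}

\begin{proof}
For $s^\circ$, this is read off from \eqref{eq:ext}. Every other word arises by moves $\dn\up\to\up\dn$. In the notation of the previous proof,
\[
w_k[u]\Psi_{\cdots\up\dn\cdots}=[\eta-u]\Psi^*_{\cdots\dn\up\cdots}-\frac{[\eta][t_{k-1}+u]}{[t_{k-1}]}\Psi_{\cdots\dn\up\cdots}.
\]
By induction, and since $3\eta$ is an integer, both terms on the right have order $N$ in $z$ and in $z'$. Their norms are $t-(k+1)\eta-z'$ in $z$ and $(k+1)\eta-z$ in $z'$. Their difference vanishes at $u=0$, so it is divisible by $[u]$. The quotient has the stated order and norms.
\end{proof}

\begin{proposition}\label{prop:red}
Let $(z_j,z_{j+1})=(z,z-\eta)$ and $k=k(j)$. Then the components with $s_j=s_{j+1}$ vanish, and
\begin{equation}\label{eq:singlet}
[t_k]\Psi_{s'\up\dn s''}=-[t_{k+1}]\Psi_{s'\dn\up s''}.
\end{equation}
Moreover, if $\hat z$ denotes the other $N-2$ variables, then
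\[
\Psi_{s'\dn\up s''}=(-1)^{n-1}\frac{[t_k]^2[t_{k+1}]}{[\eta]}F(z)\,\Psi_{s's''}(\hat z),
\]
where
\[
F(z)=[\eta+z][t+\eta+z]\prod_{l\neq j,j+1}[\eta+z-z_l][\eta+z+z_l].
\]
\end{proposition}

\begin{proof}
For the first two claims, multiply the exchange relation by $[\eta-u]$ and set $u=\eta$.

For the last, let $a_i=j$. The prefactor $[\eta+z_{j+1}-z_j]$ vanishes. It is compensated only in the terms with $v_i=z_j$, by the denominator $[\eta+z_{j+1}-v_i]$. In these terms, the factors that couple any other integration variable to $v_i$, $z_j$ and $z_{j+1}$ cancel to $-1$. Each $z_l$ with $l\ne j,j+1$ contributes $-[\eta+z-z_l][\eta+z+z_l]$. The factors involving only $z$ give $[\eta+z][t+\eta+z][t_k]^2[t_{k+1}]/[\eta]$.

Deleting $\dn\up$ lowers the later $k_i$ by three, which changes none of the theta factors. What remains is therefore \eqref{eq:Psi} for $N-2$.
\end{proof}

\subsection{The reflection relations}

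We introduce
\[
\ell_\dn(z)=\frac{[\eta+z]}{[\eta]},\quad \ell_\up(z)=\frac{[t_1+z]}{[t_1]},\quad r_\dn(z)=\frac{[\eta-z]}{[\eta]},\quad r_\up(z)=\frac{[t_2+z]}{[t_2]}.
\]
By \eqref{eq:diff},
\begin{equation}\label{eq:ll}
\frac{\ell_\up(z)\ell_\up(-z)}{\ell_\dn(z)\ell_\dn(-z)}=\frac{A+x(z)}{A},\qquad
\frac{r_\up(z)r_\up(-z)}{r_\dn(z)r_\dn(-z)}=\frac{B+x(z)}{B}.
\end{equation}
For $N=2$, Proposition~\ref{prop:theta} determines each component up to a constant, and \eqref{eq:singlet} fixes the ratio of the constants. Thus
\begin{equation}\label{eq:N2}
(\Psi_{\dn\up},\Psi_{\up\dn})=\mathrm{const}\cdot\bigl(\ell_\dn(z_1)r_\up(z_2),\ \ell_\up(z_1)r_\dn(z_2)\bigr).
\end{equation}

\begin{proposition}\label{prop:refl}
The function $\Psi_s/\ell_{s_1}(z_1)$ is even in $z_1$, and $\Psi_s/r_{s_N}(z_N)$ is even in $z_N$.
\end{proposition}

\begin{proof}
For $s^\circ$, both claims follow from \eqref{eq:ext}. Lemma~\ref{lem:prop} extends the first to all words with $s_1=\dn$, and the second to all words with $s_N=\up$. We treat the other cases by induction, starting from \eqref{eq:N2}.

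Let $N\geqslant4$. For $s_1=\up$, consider
\[
\Phi_s=\ell_\up(-z_1)\Psi_s(z_1,z_2,\dots)-\ell_\up(z_1)\Psi_s(-z_1,z_2,\dots).
\]
This vector obeys the exchange relations in $z_2,\dots,z_N$. As $F$ is even in $z_1$, Proposition~\ref{prop:red} and the induction hypothesis show that $\Phi=0$ at $z_N=z_{N-1}-\eta$. By exchange, $\Phi=0$ at $z_N=z_l-\eta$ for all $2\leqslant l\leqslant N-1$.

Now choose $s$ with $s_N=\up$. Then $\Phi_s/r_\up(z_N)$ is even in $z_N$, so $\Phi_s$ also vanishes at $z_N=\eta-z_l$. It has order $N-1$ and at least $2N-4>N-1$ zeros, so it vanishes identically. Lemma~\ref{lem:prop} gives $\Phi=0$.

For $s_N=\dn$, form the corresponding difference in $z_N$ and choose $s_1=\dn$. The same argument produces the zeros $z_1=\pm(z_l+\eta)$, $2\leqslant l\leqslant N-1$, and the difference vanishes.
\end{proof}

Propositions~\ref{prop:exchange} and \ref{prop:refl} together form the boundary qKZ system with vanishing step.

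\section{A quadratic sum rule}\label{sec:sum}

We now evaluate a quadratic function of $\Psi$ by interpolation. This method goes back to \cite{DZ}. It was applied to the eight-vertex model in \cite{ZJ} and to the open XXZ chain in \cite{HP}.

\subsection{A family of determinants}

For arbitrary $A,B,C$, let
\begin{equation}\label{eq:D}
D_{2m}(x_1,\dots,x_{2m})=\frac{\det\bigl(x_i^{m-1}J(x_i)^k,\ x_i^{m}J(x_i)^k\bigr)}{\prod_{i<j}(x_j-x_i)}.
\end{equation}
The rows are indexed by $i$, and the pairs of columns by $k=0,\dots,m-1$. This is a symmetric polynomial of degree at most $m-1$ in each variable. It is homogeneous of degree $2m(m-1)$ in the $x_i$ and $A,B,C$. For instance,
\[
D_2=1,\qquad D_4=x_1x_2x_3x_4+e_3(x_1+x_2+x_3+x_4+e_1).
\]
\emph{When fewer than $2m$ arguments are shown, the others are zero.}

\begin{lemma}\label{lem:D}
If $x,x',x''$ are the roots of an equation $J=J_0$, then
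\begin{equation}\label{eq:Drec}
D_{2m}(x_1,\dots,x_{2m-2},x,x')=\Bigl(-\frac{e_3}{x''}\Bigr)^{m-1}\prod_{l=1}^{2m-2}(x_l-x'')\;D_{2m-2}(x_1,\dots,x_{2m-2}).
\end{equation}
The coefficient of $x^{m-1}$ in $D_{2m}(x_1,\dots,x_{2m-2},x,0)$ is $e_3^{m-1}D_{2m-2}(x_1,\dots,x_{2m-2})$.
\end{lemma}

\begin{proof}
Column operations replace $J$ by $J-J_0$. The last two rows then vanish outside the first two columns, where they give the minor $(xx')^{m-1}(x'-x)$. From the $l$-th row of the complementary minor, extract
\[
x_l(J(x_l)-J_0)=(x_l-x)(x_l-x')(x_l-x'').
\]
As $xx'x''=-e_3$, this proves \eqref{eq:Drec}. For the second claim, let $J_0\to\infty$ with $x\sim-x''\to\infty$ and $x'\to0$.
\end{proof}

\subsection{The sum rule}

For $\sigma\in\{\up,\dn\}$, we define
\[
G_\sigma=\prod_{j=1}^NE(z_j)^{1-N}\sum_{s:\,s_1=\sigma}\frac{\Psi_s(z)\Psi_s(-z)}{W(s)}.
\]

\begin{proposition}\label{prop:sum}
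Let $x_j=x(z_j)$, $D^+=D_{N+2}(x_1,\dots,x_N,0,-C)$ and $D^-=D_N(x_1,\dots,x_N)$. There is a constant $c_N\ne0$ such that
\[
G_\up+G_\dn=c_ND^+D^-,\qquad G_\up=c_N(A+x_1)\bigl(D^-\partial_{x_1}D^+-D^+\partial_{x_1}D^-\bigr).
\]
\end{proposition}

\begin{proof}
The exchange relations, self-adjointness and $\check R(u)\check R(-u)=1$ show that $G_\sigma$ is symmetric in $z_2,\dots,z_N$. By Proposition~\ref{prop:refl}, it is even in $z_1$ and $z_N$, hence in each $z_j$. By Proposition~\ref{prop:theta}, it is elliptic, with poles of order at most $N-1$ at $z_j=\pm\eta$ only. It is therefore a polynomial of degree at most $N-1$ in each $x_j$.

For $N=2$, equations \eqref{eq:ll} and \eqref{eq:N2} give $(G_\up,G_\dn)=\mathrm{const}\cdot(A+x_1,B+x_2)$. Since $D^-=1$ and $D^+=x_1+x_2+A+B$, the claim holds.

Let $N\geqslant4$ and $(z_{N-1},z_N)=(z,z-\eta)$. Only the words ending in $\dn\up$ or $\up\dn$ contribute, and for them $k(N-1)\equiv1$ modulo $3$. By \eqref{eq:singlet}, the sum over these two endings applies the row vector
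\[
\bigl(1/w_1,\ -[t_2]/([t_1]w_2)\bigr)
\]
to $\Psi(-\hat z,-z,\eta-z)$. This row is a non-zero multiple of the first row $(-[t_2]/[t_0],w_1)$ of $\check R(-\eta)$. By exchange, the result is a multiple of $\Psi_{s'\dn\up}(-\hat z,\eta-z,-z)$, to which Proposition~\ref{prop:red} applies again.

The sum for $N$ is thus a non-zero constant times the sum for $N-2$, multiplied by
\[
F(z)F(\eta-z)=-[z'']^2[t+z''][t-z'']\prod_{l=1}^{N-2}[z''+z_l]^2[z''-z_l]^2,\qquad z''=z+\eta .
\]
Put $x''=x(z'')$. We use \eqref{eq:diff}, $x(t)=-C$ and $E(z)E(z-\eta)=-x''E(z'')^2$ to obtain
\[
G_\sigma^{(N)}=\mathrm{const}\cdot(x'')^{2-N}(x''+C)\prod_{l=1}^{N-2}(x_l-x'')^2\;G^{(N-2)}_\sigma .
\]

By \eqref{eq:Drec}, the product $D^+D^-$ obeys the same recursion. So does the Wronskian, because the factor $x_1-x''$ is common to $D^+$ and $D^-$. By induction, symmetry and evenness, the two claimed identities hold with a suitable $c_N$ at $x_N=x(z_l\pm\eta)$ for $2\leqslant l\leqslant N-1$. These are $2N-4\geqslant N$ distinct values, and both sides have degree at most $N-1$ in $x_N$.
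\end{proof}

\section{The homogeneous limit}\label{sec:hom}

\subsection{The zero-energy state}

In this subsection, $L=3n-1$ and $N=2n\geqslant4$. We evaluate $\Psi$ at $z=(a,0,\dots,0,b)$, with $a$ and $b$ real and small. We replace the two end couplings by
\[
\tilde w_1=A+x(a),\qquad \tilde w_L=B+x(b).
\]
A tilde marks the quantities computed with these couplings.

In the variables $\phi_s=(-1)^{\sum_ik_i}W(s)^{1/2}\psi_s$, the Hamiltonian \eqref{eq:H} reads
\begin{equation}\label{eq:Hspin}
H=\sum_{j=1}^{N-1}h_j-\sum_{j=2}^{N-1}m_j .
\end{equation}
With $k=k(j)$, the operator $m_j$ multiplies by $w_k$ if $s_j=\dn$, and by $0$ otherwise. The operator $h_j$ multiplies $\up\up$ by $w_k$ and $\dn\dn$ by $w_k+w_{k+2}$. On $(\dn\up,\up\dn)$, it is
\[
\begin{pmatrix}w_k&-w_k\\-w_{k+1}&w_{k+1}\end{pmatrix}.
\]
Indeed, $H$ consists of nearest-neighbour hops and of a term $w_k$ for each site $k$ with two empty neighbours. Such a site is either occupied or the start of a pair $\up\up$. The first coupling occurs only in $h_1$, and the last only in $h_{N-1}$.

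\begin{proposition}\label{prop:zero}
The vector $\phi_s=\Psi_s(a,0,\dots,0,b)/(\ell_{s_1}(a)r_{s_N}(b))$ is non-zero, and $\tilde H\phi=0$.
\end{proposition}

\begin{proof}
It is non-zero by \eqref{eq:ext}. Let $\omega(u)$ be the logarithmic derivative of $[u]$. Put $\omega_k=\omega(t_k)$, $\epsilon=\omega(\eta)$ and $\kappa=[0]'/[\eta]$. Comparing poles and the values at $u=0$, we find
\begin{equation}\label{eq:omega}
\omega(\eta+u)+\omega(\eta-u)=2\epsilon-\kappa x(u),\qquad\text{so that}\qquad\omega_{k+1}-\omega_{k-1}=2\epsilon+\kappa w_k .
\end{equation}

\emph{Part 1: The bulk.} Define diagonal operators $p_j$ and $\bar p_j$ by the following table, where $k=k(j)$:
\[
\begin{array}{c|cc}
&s_j=\dn&s_j=\up\\ \hline
p_j&-\epsilon-\omega_{k-1}&-\omega_{k-1}-\omega_k\\
\bar p_j&-\epsilon+\omega_{k+1}&\omega_{k-1}+\omega_k
\end{array}
\]
The derivative $\check R_j'(0)$ equals $2\epsilon$ on $\up\up$ and $\dn\dn$. Its block has the diagonal entries $\epsilon\pm\omega_{k-1}$ and the off-diagonal entries $\kappa w_k$, $\kappa w_{k+1}$. By \eqref{eq:omega},
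\[
\check R_j'(0)=-\kappa h_j+p_j+\bar p_{j+1},\qquad p_j+\bar p_j=\kappa m_j .
\]
Differentiating the exchange relations, with $\partial_j=\partial/\partial z_j$, gives
\begin{equation}\label{eq:bulk}
(\partial_{j+1}-\partial_j)\Psi=(-\kappa h_j+p_j+\bar p_{j+1})\Psi,\qquad 2\leqslant j\leqslant N-2.
\end{equation}

\emph{Part 2: The left end.} Propositions~\ref{prop:exchange} and \ref{prop:refl} give $\Psi(a,-u,\dots)=M_a(u)\Psi(a,u,\dots)$, where
\[
M_a(u)=\check R_1(-u-a)\,\frac{\ell_{s_1}(-u)}{\ell_{s_1}(u)}\,\check R_1(a-u),\qquad M_a(0)=1 .
\]
Hence $\partial_2\Psi=(X+\bar p_2-\omega_0)\Psi$, with $X=-\frac12M_a'(0)-\bar p_2+\omega_0$. We claim that
\begin{equation}\label{eq:X}
X=-\kappa\,\ell_{s_1}(a)\,\tilde h_1\,\ell_{s_1}(a)^{-1}.
\end{equation}

By \eqref{eq:omega}, $-\frac12M_a'(0)$ equals $2\epsilon-\kappa x(a)+\omega_1$ on $\up\up$, and $3\epsilon-\kappa x(a)$ on $\dn\dn$. The determinant of \eqref{eq:R} shows that its block has trace $3\epsilon-\kappa x(a)+\omega_1$. Thus $X$ equals $-\kappa\tilde w_1$ on $\up\up$ and $-\kappa(\tilde w_1+w_3)$ on $\dn\dn$, and its block has trace $-\kappa(\tilde w_1+w_2)$.

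The block does not depend on $N$. The vector \eqref{eq:N2} satisfies $\partial_2\Psi=(\bar p_2-\omega_0)\Psi$ at $z_2=0$. Therefore the block of $X$ annihilates $(\ell_\dn(a),\ell_\up(a))$. The adjoint of $M_a$ is $M_{-a}$, so the block also has the left null vector $(\ell_\dn(-a)/w_1,\ell_\up(-a)/w_2)$.

After conjugation by $\ell_{s_1}(a)$, these null vectors become $(1,1)$ and, by \eqref{eq:ll}, a multiple of $(1/\tilde w_1,1/w_2)$. They determine the block up to a factor, which the trace fixes. This proves \eqref{eq:X}.

\emph{Part 3: The right end.} Likewise, $\Psi(\dots,-u,b)=\bar M_b(u)\Psi(\dots,u,b)$, where
\[
\bar M_b(u)=\check R_{N-1}(u+b)\,\frac{r_{s_N}(-u)}{r_{s_N}(u)}\,\check R_{N-1}(u-b).
\]
Hence $\partial_{N-1}\Psi=(\bar X-p_{N-1}-\omega_0)\Psi$, with $\bar X=-\frac12\bar M_b'(0)+p_{N-1}+\omega_0$.

For the endings $\up\up$, $\dn\dn$ and the mixed ones, $k(N-1)$ is congruent to $2$, $0$ and $1$, respectively. By \eqref{eq:omega}, $\bar X$ equals $\kappa\tilde w_L$ on $\up\up$ and $\kappa(w_3+\tilde w_L)$ on $\dn\dn$, and its block has trace $\kappa(w_1+\tilde w_L)$. The vector \eqref{eq:N2} satisfies $\partial_1\Psi=-(p_1+\omega_0)\Psi$ at $z_1=0$. The argument of Part 2 then yields
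\[
\bar X=\kappa\,r_{s_N}(b)\,\tilde h_{N-1}\,r_{s_N}(b)^{-1}.
\]

Finally, we sum \eqref{eq:bulk} over $j$ and insert the expressions for $\partial_2\Psi$ and $\partial_{N-1}\Psi$. By \eqref{eq:Hspin}, the result is $\kappa\tilde H\phi=0$.
\end{proof}

Proposition~\ref{prop:refl} and \eqref{eq:ll} show that $\Psi_s(z)\Psi_s(-z)/W(s)$ equals $\phi_s^2/\tilde W(s)$ times a non-zero factor independent of $s$. As the zero-energy state is unique, $1-\rho_1=G_\up/(G_\up+G_\dn)$. By Proposition~\ref{prop:sum}, the chain with end couplings $A+x$ and $B+x'$ therefore satisfies
\begin{equation}\label{eq:rhoD}
1-\rho_1=(A+x)\,\partial_x\log\frac{D_{2n+2}(x,x',-C)}{D_{2n}(x,x')}.
\end{equation}
We have proved this on an open set of parameters with $ABC=1$. Both sides are rational and homogeneous of degree zero, so \eqref{eq:rhoD} holds in general.

\subsection{Moments and Hankel determinants}

\begin{lemma}\label{lem:measure}
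The coefficients of $T$ are the moments of a probability measure $\mu$ on $[J_-,J_+]$, with a density that is positive in the interior. The coefficients of $U_B$ are the moments of
\[
\nu=\Bigl(1-\frac\gamma B\Bigr)\delta_0+\frac{AC}{\xi}\,\mathrm d\mu(\xi).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:g}, $g(1/\xi)$ is the branch of $J^{-1}(\xi)$ that vanishes at infinity. The three critical points of $J$ are real. One is positive, and by Rolle's theorem the other two interlace with $-A,-B,-C$. The critical values are $J_+>J_-\geqslant0$ and a third value that is not positive.

The branch thus extends analytically to the upper half-plane. It takes no real value there and behaves as $e_3/\xi$ at infinity, so its imaginary part is negative. Its boundary values are bounded.

They are real outside $[J_-,J_+]$, because $J$ is monotone between $0$ and the adjacent critical points. They are not real inside, because $J_+$ is a square-root branch point and the open interval contains no critical value. Stieltjes inversion gives
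\[
g(1/\xi)=e_3\int\frac{\mathrm d\mu(\xi')}{\xi-\xi'}.
\]
As $\xi\to0^-$, the branch tends to $-\gamma$, so $e_3\int\mathrm d\mu/\xi=\gamma$. Hence $\nu$ has mass one. Its higher moments are as claimed because $U_B=1+ACqT$.
\end{proof}

In particular, all the Hankel determinants and all the $\alpha_k=\alpha^B_k$ are positive. We recall some standard facts \cite{Ch}. The monic orthogonal polynomials of $\nu$ satisfy
\begin{equation}\label{eq:OP}
P_{k+1}=(\xi-\alpha_{2k}-\alpha_{2k+1})P_k-\alpha_{2k-1}\alpha_{2k}P_{k-1},\qquad\alpha_0=0,
\end{equation}
and
\begin{equation}\label{eq:pi}
\pi_k:=\frac{P_k(0)^2}{\int P_k^2\,\mathrm d\nu}=\prod_{j=1}^k\frac{\alpha_{2j-1}}{\alpha_{2j}},\qquad \nu(\{0\})=\Bigl(\sum_{k\geqslant0}\pi_k\Bigr)^{-1}.
\end{equation}
For $\mu$, the diagonal recurrence coefficients are $\alpha_{2k+1}+\alpha_{2k+2}$.

Let $\Hk'_m(F)$ be $\Hk_m(F)$ with the indices in its last row raised by one. The ratio $\beta_m(F)=\Hk'_m(F)/\Hk_m(F)$ is the sum of the first $m$ diagonal recurrence coefficients. Hence
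\begin{equation}\label{eq:beta}
\beta_m(U_B)=\alpha_1+\dots+\alpha_{2m-1},\qquad\beta_m(T)=\alpha_1+\dots+\alpha_{2m}.
\end{equation}
All of this holds with $C$ in place of $B$.

\begin{lemma}\label{lem:Hankel}
With signs that depend only on $m$,
\begin{align*}
D_{2m}(x)&=\pm\Hk_m(T)\Bigl(1+\frac{\beta_m(T)-me_2}{e_3}\,x+O(x^2)\Bigr),\\
D_{2m}(x,-B)&=\pm\Hk_m(U_B)\Bigl(1+\Bigl(\frac{\beta_m(U_B)-(m-1)e_2}{e_3}-\frac1B\Bigr)x+O(x^2)\Bigr).
\end{align*}
The second formula also holds with $C$ in place of $B$.
\end{lemma}

\begin{proof}
For small $x_i$, set $q_i=1/J(x_i)$, so that $x_i=g(q_i)=e_3q_i(1+e_2q_i+\cdots)$. Extract $(x_i/q_i)^{m-1}$ from each row of \eqref{eq:D}. The columns become $q^k$ and $q^kg(q)$, with $0\leqslant k<m$.

By the Cauchy-Binet formula, their determinant is the Vandermonde product of the $q_i$ times
\[
\pm e_3^m\Bigl(\Hk_m(T)+\Hk'_m(T)\sum_iq_i+\cdots\Bigr).
\]
The first formula follows from this and from
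\[
\frac{q_j-q_i}{x_j-x_i}=e_3^{-1}\bigl(1-e_2(q_i+q_j)+\cdots\bigr).
\]

If $x_{2m}=-B$, the last row of \eqref{eq:D} is $(-B)^{m-1}(1,-B,0,\dots,0)$. We expand along it and make the same substitution in the other $2m-1$ rows. After column operations, the columns are $q^k$ with $k<m-1$, and $Bq^kU_B(q)$ with $k<m$. Cauchy-Binet now gives
\[
\pm B^m\Bigl(\Hk_m(U_B)+\Hk_m'(U_B)\sum_iq_i+\cdots\Bigr).
\]
The denominator of \eqref{eq:D} contains the additional factor $\prod_{i<2m}(B+x_i)$. Collecting these terms gives the second formula.
\end{proof}

\subsection{The square norm and the boundary density}

The next lemma is valid for arbitrary positive couplings. It uses the cohomological description of the ground state; compare \cite{FH,HL17}.

\begin{lemma}\label{lem:susy}
Let $L=3n-1$ or $L=3n$. Then $Y_L$ is a rational function of the couplings, and the following hold.
\begin{enumerate}
\item[(i)] $w_k\partial_{w_k}\log Y_L=\mathbf 1_{k\in K_0}-\rho_k$.
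\item[(ii)] For $n\geqslant2$, $Y_L\to Y_{L-3}(w_4,\dots,w_L)$ as $w_1\to\infty$.
\item[(iii)] $Y_{3n+2}\to Y_{3n}(w_1,\dots,w_{3n})$ as $w_{3n+2}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $d=\sum_kd_k$ is conjugate to $Q$ by the diagonal matrix $W^{1/2}$. The kernel of $Q$ is the orthogonal sum of $\mathbb R\psi$ and the image of $Q$. No particle can be added to $K_0$, so the vectors in this image have no $K_0$-component. The vector $\prod_j(c^\dagger_{3j-1}-c^\dagger_{3j-2})|0\rangle$ lies in $\ker d$ and has such a component. Hence $\psi_{K_0}\neq0$, and
\[
Z_L:=\frac{Y_L}{W(K_0)}=\min\Bigl\{\sum_K\frac{\varphi_K^2}{W(K)}:\ d\varphi=0,\ \varphi_{K_0}=1\Bigr\}.
\]
The minimiser is proportional to $W^{1/2}\psi$. The constraints do not involve the couplings. This gives rationality and, on differentiating the minimum, (i).

For (ii), the part of an admissible $\varphi$ with site $2$ occupied is $c_2^\dagger\varphi'$, where $\varphi'$ is admissible for the sites $4,\dots,L$. Conversely, any such $\varphi'$ gives the admissible vector $(c_2^\dagger-c_1^\dagger)\varphi'$. Thus
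\[
Z_{L-3}/w_2\leqslant Z_L\leqslant(1/w_1+1/w_2)Z_{L-3}.
\]

For (iii), the part of an admissible $\varphi$ with site $3n+2$ occupied yields an admissible $\varphi'$ for the first $3n$ sites. Conversely, the chain with $3n+1$ sites has no zero-energy state, so any such $\varphi'$ lies in the image of $d$ on that chain. It can therefore be completed to an admissible $\varphi$ by terms with site $3n+2$ empty. Hence $Z_{3n+2}-Z_{3n}/w_{3n+2}$ is non-negative and bounded independently of $w_{3n+2}$.
\end{proof}

\begin{proposition}\label{prop:ends}
Take the couplings \eqref{eq:ABC}, but with $w_1=A+x$ and, if $L=3n-1$, with $w_L=B+x'$. Then
\[
Y_{3n-1}=\frac{D_{2n+2}(x,x',-C)}{e_3^nA^{n-1}(A+x)\,D_{2n}(x,x')},\qquad Y_{3n}=\frac{D_{2n+2}(x)}{D_{2n+2}(x,-B)}.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:Hankel}, none of these determinants vanishes identically. For $n=1$, the first formula is $Y_2=(w_1+w_2)/w_1$, which is immediate.

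Let $n\geqslant2$. By \eqref{eq:rhoD} and Lemma~\ref{lem:susy}(i), the ratio of its two sides does not depend on $x$. Let $x\to\infty$. By Lemma~\ref{lem:susy}(ii) and Lemma~\ref{lem:D}, each side tends to the corresponding side for $n-1$ at $x=0$. The ratio is therefore one.

For the second formula, take the first with $n+1$ in place of $n$, let $x'\to-B$, and apply Lemma~\ref{lem:susy}(iii). Since $-A,-B,-C$ are the roots of $J=0$, equation \eqref{eq:Drec} gives
\[
D_{2n+4}(x,-B,-C)=(BC)^{n+1}A^{2n+1}(A+x)D_{2n+2}(x).
\]
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
Set $x=x'=0$ in Proposition~\ref{prop:ends} and apply Lemma~\ref{lem:Hankel}. The signs are fixed by the positivity of $Y_L$ and of the Hankel determinants.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We have $\rho_1=-A\,\partial_x\log Y_L$ at $x=x'=0$. By Proposition~\ref{prop:ends} and Lemma~\ref{lem:Hankel},
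\[
\rho_1=\begin{cases}\dfrac{\beta_{n+1}(U_B)-\beta_{n+1}(T)+e_2}{BC}-\dfrac AB,&L=3n,\\[3mm]
1+\dfrac AC-\dfrac{\beta_{n+1}(U_C)-\beta_n(T)}{BC},&L=3n-1.\end{cases}
\]
Now \eqref{eq:beta} gives \eqref{eq:rho}.

For $L=3n$, the result reads $BC\rho_1=AB+BC-\alpha^B_{2n+2}$. Reflecting the chain exchanges $A$ and $C$, and leaves $U_B$ unchanged. Hence $BC\rho_1=AB\rho_L$.
\end{proof}

\subsection{The infinite chain}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
We use the Denisov-Rakhmanov theorem \cite{De}. It states that the recurrence coefficients of a measure converge to those of the Chebyshev weight on an interval, provided that this interval is the essential support and the density is positive almost everywhere on it. By Lemma~\ref{lem:measure}, it applies to $\nu$. With \eqref{eq:OP}, it yields
\[
\alpha_{2k}+\alpha_{2k+1}\to\alpha_++\alpha_-,\qquad\alpha_{2k-1}\alpha_{2k}\to\alpha_+\alpha_- .
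\]
The positive sequence $\alpha_{2k+1}$ is therefore bounded away from $0$ and $\infty$. It satisfies $\alpha_{2k+1}=f(\alpha_{2k-1})+o(1)$ for the increasing function
\[
f(u)=\alpha_++\alpha_--\alpha_+\alpha_-/u.
\]
Its upper and lower limits are thus fixed points of $f$, that is, they lie in $\{\alpha_+,\alpha_-\}$. If $\alpha_+=\alpha_-$, the sequence converges.

Suppose that $\alpha_+>\alpha_-$. Then $f$ moves their midpoint strictly upwards. The sequence crosses the midpoint downwards only finitely often, so it again converges to one of $\alpha_\pm$. The sequence $\alpha_{2k}$ converges to the other.

By \eqref{eq:pi} and the ratio test, $\alpha_{2k+1}\to\alpha_-$ if and only if $\nu(\{0\})>0$. By Lemma~\ref{lem:measure}, this means that $B>\gamma$. The same holds with $C$ in place of $B$, and Theorem~\ref{thm:density} gives the first claim.

For the staggerings \eqref{eq:stag}, the critical points of $J$ are $-y^2$ and $(-1\pm\sqrt{1+8y^2})/4$. The critical values are $0$ and
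\[
j_\pm=\tfrac18\bigl(8y^4+20y^2-1\pm(1+8y^2)^{3/2}\bigr),\qquad\text{with}\quad j_+j_-=y^2(y^2-1)^3 .
\]
For $y\leqslant1$, we have $J_-=0$ and $\alpha_\pm=j_+/4$. For $y\geqslant1$, we have $J_\pm=j_\pm$, and so
\[
16\alpha_\pm=8y^4+20y^2-1\pm8y(y^2-1)^{3/2}.
\]
When $y>1$, the condition $B=\gamma$ holds for (I) and fails for (II). Substitution into \eqref{eq:rho} gives the table.
\end{proof}

\subsection{The critical point}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
We may take $A=B=C=1$. Then $U_B=\sum_k\binom{3k}{k}q^k/(2k+1)$. Its continued fraction is a special case of Gauss's \cite{Ta,GX}:
\[
\alpha_{2k-1}=\frac{3(3k-1)(6k-5)}{2(4k-3)(4k-1)},\qquad\alpha_{2k}=\frac{3(3k+1)(6k-1)}{2(4k-1)(4k+1)}.
\]
By Theorem~\ref{thm:density},
\[
\rho_1=2-\alpha_{2n+2}=\frac{n(10n+11)}{2(4n+3)(4n+5)},
\]
which is \eqref{eq:BD}.

By Lemma~\ref{lem:susy}(i), the sum in \eqref{eq:sub} is $n-B\partial_B\log Y_{3n}$. As $Y_{3n}$ is homogeneous of degree zero, we may replace $B\partial_B$ by the derivative in the direction $(-\frac13,\frac23,-\frac13)$. In this direction $e_1,e_2,e_3$ are stationary, and hence so are $g$ and $T$.

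Only the explicit $B$ in $\Hk_{n+1}(U_B)=B^{-n-1}\Hk_{n+1}(B+g)$ remains to be differentiated. In the last determinant, it occurs in the top-left entry alone. The top-left entry of the inverse Hankel matrix is $\sum_{k=0}^n\pi_k$. Therefore
\[
\sum_{j=1}^n\rho_{3j-1}=n+\frac23\Bigl(\sum_{k=0}^n\pi_k-n-1\Bigr).
\]
Let $R_n$ be the product in \eqref{eq:sub}, with $R_0=1$. For $k\geqslant1$, equation \eqref{eq:pi} gives
\[
\pi_k=\frac{2(4k+1)}{(3k+1)(6k-1)}R_{k-1}=\frac23(R_k-R_{k-1}).
\]
Thus $\sum_{k=0}^n\pi_k=(1+2R_n)/3$, which proves \eqref{eq:sub}. Finally, Stirling's formula and the duplication formula give
\[
R_n\sim\frac{\Gamma(4/3)\Gamma(5/6)}{\Gamma(5/3)\Gamma(7/6)}\,n^{2/3}=\frac{3\,\Gamma(2/3)}{2^{1/3}\,\Gamma(1/3)}\,n^{2/3},
\]
and \eqref{eq:asym} follows.
\end{proof}

\subsection{Tau functions}

\begin{proof}[Proof of Theorem~\ref{thm:tau}]
We recall the definitions of \cite[Section 2]{Ro}. Let
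\[
\mathcal G(X,X')=(\zeta+2)XX'(X+X')-\zeta(X^2+X'^2)-2(\zeta^2+3\zeta+1)XX'+\zeta(2\zeta+1)(X+X').
\]
Define a symmetric polynomial in $2m$ variables by
\[
\mathcal T=\frac{\prod_{i,j=1}^m\mathcal G(X_i,X_{m+j})}{\prod_{1\leqslant i<j\leqslant m}(X_j-X_i)(X_{m+j}-X_{m+i})}\,\det_{i,j=1}^m\frac1{\mathcal G(X_i,X_{m+j})}.
\]
For $k_1,k_3\geqslant0$, the function $t^{(0,k_1,0,k_3)}$ is $\mathcal T$ with $k_1$ variables equal to $\zeta/(\zeta+2)$ and $k_3$ variables equal to $1$.

For $k_3=-1$, Rosengren's determinant formula has, up to elementary prefactors, one column replaced by
\[
\frac{4(\zeta-1)(\zeta-X_i)}{(1-X_i)\,\mathcal G(X_i,1)}=\frac{2\zeta(\zeta^2-1)}{\mathcal G(X_i,\zeta)}.
\]
Hence $t^{(0,2m-1,0,-1)}\doteq\mathcal T$, with $2m-1$ variables equal to $\zeta/(\zeta+2)$ and one equal to $\zeta$.

We rescale the couplings \eqref{eq:stag} to a permutation of $(\zeta(\zeta+1),\zeta(\zeta+1),2)$, and put $x=\zeta-(\zeta+2)X$. Expanding $\mathcal G$, we find
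\[
-(\zeta+2)^2\mathcal G(X,X')=xx'(x+x'+e_1)-e_3=xx'\,\frac{J(x)-J(x')}{x-x'}.
\]
The Cauchy-type identity of \cite{Ok} states that
\[
\prod_{i,j=1}^m(J_i-J_{m+j})\,\det_{i,j=1}^m\frac{x_i-x_{m+j}}{J_i-J_{m+j}}=\pm\det\bigl(J_i^k,\ x_iJ_i^k\bigr)_{1\leqslant i\leqslant 2m,\ 0\leqslant k<m}.
\]
With $J_i=J(x_i)$, it gives $\mathcal T\doteq D_{2m}$.

The points $X=\zeta/(\zeta+2),\,1,\,\zeta$ correspond to $x=0,\,-2,\,-\zeta(\zeta+1)$. For the staggering (I), we have $B=2$ and $C=\zeta(\zeta+1)$. For (II), these values are exchanged. The theorem now follows from Proposition~\ref{prop:ends} at $x=x'=0$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have determined the square norm and the boundary density of the zero-energy state of the open $M_1$ chain for all couplings of period three. This proves the infinite-volume boundary densities of Beccaria and Hagendorf, their relation between the two ends, and a Painlev\'e VI description of the norm. At the critical point, it proves the boundary formula of Beccaria and De Angelis and gives the exact size of the averaged density oscillation.

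Some observations of \cite{BD,BH} are not covered. First, our formulas do not depend on how $\psi$ is normalised. We have not proved that its components can be chosen as coprime polynomials with integer coefficients. Nor have we matched the tau functions of Theorem~\ref{thm:tau} with the particular polynomials $p_n$ and $q_n$ of \cite{MB}, in terms of which the conjectures of \cite{BH} are phrased. Second, we have proved the limits that were inferred from the stabilisation of Taylor coefficients, but not this stabilisation itself. Third, we have not treated the potential energy or the density at an individual site in the bulk. By Lemma~\ref{lem:susy}, the latter requires the response of $Y_L$ to a single bulk coupling, which lies outside the family solved here.

\begin{thebibliography}{99}
\bibitem{Ba} R.~J. Baxter, \emph{Eight-vertex model in lattice statistics and one-dimensional anisotropic Heisenberg chain II}, Ann. Phys. 76 (1973) 25.
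\bibitem{BD} M. Beccaria and G.~F. De Angelis, \emph{Exact ground state and finite size scaling in a supersymmetric lattice model}, Phys. Rev. Lett. 94 (2005) 100401; arXiv:cond-mat/0407752.
\bibitem{BH} M. Beccaria and C. Hagendorf, \emph{A staggered fermion chain with supersymmetry on open intervals}, J. Phys. A 45 (2012) 365201; arXiv:1206.4194.
\bibitem{Bl} L. Blom, \emph{Supersymmetry on a chain}, Master's thesis, Universiteit van Amsterdam (2012).
\bibitem{Ch} T.~S. Chihara, \emph{An Introduction to Orthogonal Polynomials}, Gordon and Breach (1978).
\bibitem{De} S.~A. Denisov, \emph{On Rakhmanov's theorem for Jacobi matrices}, Proc. Amer. Math. Soc. 132 (2004) 847.
\bibitem{DZ} P. Di Francesco and P. Zinn-Justin, \emph{Around the Razumov-Stroganov conjecture: proof of a multi-parameter sum rule}, Electron. J. Combin. 12 (2005) R6.
\bibitem{FH} P. Fendley and C. Hagendorf, \emph{Ground-state properties of a supersymmetric fermion chain}, J. Stat. Mech. (2011) P02014.
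\bibitem{FNS} P. Fendley, B. Nienhuis and K. Schoutens, \emph{Lattice fermion models with supersymmetry}, J. Phys. A 36 (2003) 12399.
\bibitem{FSB} P. Fendley, K. Schoutens and J. de Boer, \emph{Lattice models with $\mathcal N=2$ supersymmetry}, Phys. Rev. Lett. 90 (2003) 120402.
\bibitem{FWZ} P.~E. Finch, R. Weston and P. Zinn-Justin, \emph{Theta function solutions of the qKZB equation for a face model}, arXiv:1509.04594.
\bibitem{GX} I.~M. Gessel and G. Xin, \emph{The generating function of ternary trees and continued fractions}, Electron. J. Combin. 13 (2006) R53.
\bibitem{HF} C. Hagendorf and P. Fendley, \emph{The eight-vertex model and lattice supersymmetry}, J. Stat. Phys. 146 (2012) 1122.
\bibitem{HL17} C. Hagendorf and J. Li\'enardy, \emph{Open spin chains with dynamic lattice supersymmetry}, J. Phys. A 50 (2017) 185202.
\bibitem{HL21} C. Hagendorf and J. Li\'enardy, \emph{The open XXZ chain at $\Delta=-1/2$ and the boundary quantum Knizhnik-Zamolodchikov equations}, J. Stat. Mech. (2021) 013104; arXiv:2008.03220.
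\bibitem{HP} C. Hagendorf and G. Parez, \emph{On the logarithmic bipartite fidelity of the open XXZ spin chain at $\Delta=-1/2$}, arXiv:2111.15223.
\bibitem{Hu} L. Huijse, \emph{Detailed analysis of the continuum limit of a supersymmetric lattice model in 1D}, J. Stat. Mech. (2011) P04004.
\bibitem{HMVS} L. Huijse, N. Moran, J. Vala and K. Schoutens, \emph{Exact ground states of a staggered supersymmetric model for lattice fermions}, arXiv:1103.1368.
\bibitem{MB} V.~V. Mangazeev and V.~V. Bazhanov, \emph{The eight-vertex model and Painlev\'e VI equation II: eigenvector results}, J. Phys. A 43 (2010) 085206.
\bibitem{MVS} J. Min\'a\v r, B. van Voorden and K. Schoutens, \emph{Kink dynamics and quantum simulation of supersymmetric lattice Hamiltonians}, arXiv:2005.00607.
\bibitem{Ok} S. Okada, \emph{Applications of minor summation formulas to rectangular-shaped representations of classical groups}, J. Algebra 205 (1998) 337.
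\bibitem{RSZ} A.~V. Razumov, Yu.~G. Stroganov and P. Zinn-Justin, \emph{Polynomial solutions of qKZ equation and ground state of XXZ spin chain at $\Delta=-1/2$}, J. Phys. A 40 (2007) 11827.
\bibitem{Ro} H. Rosengren, \emph{Special polynomials related to the supersymmetric eight-vertex model: a summary}, Commun. Math. Phys. 340 (2015) 1143; arXiv:1503.02833.
\bibitem{Ta} U. Tamm, \emph{Some aspects of Hankel matrices in coding theory and combinatorics}, Electron. J. Combin. 8 (2001) A1.
\bibitem{YF} X. Yang and P. Fendley, \emph{Non-local space-time supersymmetry on the lattice}, J. Phys. A 37 (2004) 8937.
\bibitem{ZJ} P. Zinn-Justin, \emph{Sum rule for the eight-vertex model on its combinatorial line}, arXiv:1202.4420.
\end{thebibliography}

\end{document}
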